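\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.41cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\dd{\mathrm{d}}
\def\id{\mathrm{id}}
\def\op{\mathrm{op}}
\def\cc{\mathrm{c}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\Loc{\mathbf{Loc}}
\def\FLoc{\mathbf{FLoc}}
\def\Set{\mathbf{Set}}
\def\TT{\mathbf{T}}
\def\AAA{\mathfrak{A}}
\def\LLL{\mathfrak{L}}
\def\Sol{\mathfrak{Sol}}
\def\F{\mathcal{F}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\sk{\vspace{1mm}}

\title{A no-go theorem for massless higher spins\\ in locally covariant AQFT}
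\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent It is shown that no locally covariant algebraic quantum field theory (AQFT) satisfying the time-slice axiom contains a massless free field of helicity greater than $1$. This holds on the Minkowski spacetime, on the de Sitter spacetime in its flat chart and on every other spatially flat cosmological spacetime. No Lagrangian, stress-energy tensor, state or continuous dependence on the metric is assumed. In particular, there are Haag-Kastler nets with the time-slice and split properties that do not extend to curved spacetimes. A classical version excludes every well-posed generalization, linear or not, of the massless equations of spin $\geq 3/2$ to arbitrary backgrounds. Both results follow from a factorization of translations into automorphisms with small supports in the localization of the spacetime category at all Cauchy morphisms.
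\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
This paper asks which field theories on flat spacetime can be put on curved spacetimes. In locally covariant algebraic quantum field theory (AQFT) \cite{BFV,FV}, a theory is a functor from globally hyperbolic Lorentzian manifolds to algebras that satisfies Einstein causality and the time-slice axiom. Evaluating it on the regions of the Minkowski spacetime gives a Haag-Kastler net. The {\em extension problem} is the converse: Does every Haag-Kastler net with the time-slice property arise in this way? The main test cases are the massless free fields of helicity $s>1$, which include linearized gravity. Their nets are well behaved and even have the split property \cite{LMPR}. Nevertheless, they have only been defined on special backgrounds, such as Einstein spacetimes for $s=2$ \cite{FewsterHunt}.
\sk

Many obstructions to coupling higher spins to a metric are known, see \cite{BBS} for a review. Each of them assumes something about the form of the coupling. Buchdahl \cite{Buchdahl} treated the minimally coupled equations, Aragone and Deser \cite{AragoneDeser} treated Lagrangian couplings, and Hack and Makedonski \cite{HackMakedonski} treated a class of modified Rarita-Schwinger operators. The theorem of Weinberg and Witten \cite{WW} requires a covariant stress-energy tensor, and its extension by Porrati \cite{Porrati} concerns scattering amplitudes. The closest result to ours is due to Benedetti, Casini and Mag\'an \cite{BCM1,BCM2}. They observed that the flux operators of the graviton carry spacetime charges, and argued that a symmetry which is generated by a Noether current cannot act on such charges. None of these results decides the extension problem. A locally covariant AQFT need not come from a field equation, and its stress-energy tensor exists only under a differentiability hypothesis, and then only as a derivation \cite{BFV}. The theory may depend discontinuously on the metric, and it may have entirely different degrees of freedom where the curvature is non-zero.
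\sk

We settle the problem without any assumption on the coupling. Theorem \ref{theo:quantum} states that no locally covariant AQFT satisfying time-slice contains a massless free field of helicity $s\geq 3/2$, not even as a part of a larger theory. Hence, the extension problem has a negative answer (Corollary \ref{cor:HK}). The theorem holds on all spatially flat cosmological spacetimes, where the Weinberg-Witten argument is not available. Theorem \ref{theo:classical} is a classical counterpart that requires neither linearity nor a symplectic structure on curved backgrounds. The hypotheses on mass and helicity are sharp: A free field of integer spin $s$ on the Minkowski spacetime is contained in some locally covariant AQFT if and only if it is massive or $s\leq 1$ (Corollary \ref{cor:classification}). To our knowledge, the two no-go theorems are the first that use only local covariance and the time-slice axiom.
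\sk

We adopt the viewpoint of Benini, Giorgetti and Schenkel \cite{BGS}. They regard a theory satisfying time-slice as a functor on the localization of the spacetime category at all Cauchy morphisms, and they compute this localization for conformal Lorentzian $2$-manifolds. The Minkowski spacetime then carries an action of two copies of the embeddings of $\bbR$, whatever the type of algebras may be. In their skeletal model one sees directly that a translation agrees, on any bounded region, with a product of diffeomorphisms with small supports. In four dimensions we do not compute the whole localization, but we prove in Theorem \ref{theo:fragmentation} that a similar factorization holds in it. The factors are relative Cauchy evolutions \cite{BFV}. (Spacetime deformations were used to implement geometric transformations also by Fewster \cite{FewsterSplit,FewsterCM}.) They replace the Noether current in the mechanism of \cite{BCM2}: Given flux observables on two linked loops, they allow us to translate the first while the second stays fixed. For $s>1$ this changes a commutator that every automorphism must preserve.
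\sk

Three related questions are {\em not} answered here. We do not treat theories that are defined only on Einstein spacetimes, or massless particles that are not described by a local free field. We also do not decide whether a massive higher spin field extends without additional fields of negative norm.
\sk

The paper is organized as follows. Section \ref{sec:formalism} introduces the spacetime category and our notion of theory. Section \ref{sec:localization} proves the factorization theorem in the localized category. Section \ref{sec:fluxes} constructs flux observables for every helicity and computes how their commutator changes under translations. The no-go theorems are proven in Section \ref{sec:nogo}, and Section \ref{sec:example} shows that they fail for massive fields. Appendix \ref{app:Maxwell} contains a computation for the Maxwell field that is needed in Section \ref{sec:fluxes}.


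\section{\label{sec:formalism}Framed spacetimes and locally covariant theories}
We work with framed spacetimes, as in \cite{FewsterCM}. This treats bosons and fermions together, and it strengthens our results because a theory is allowed to depend on the frame.

\begin{defi}
The objects of the category $\FLoc$ are connected $4$-manifolds $X$ with a global coframe $(e^0,e^1,e^2,e^3)$ such that the metric $e^0\otimes e^0-\sum_{i=1}^3 e^i\otimes e^i$, time-oriented by $e^0$, is globally hyperbolic. A morphism is an open embedding that preserves the coframes and has a causally convex image. It is a {\em Cauchy morphism} if its image contains a Cauchy surface of the target. The set of Cauchy morphisms is denoted by $W$. A {\em region} of $X$ is a non-empty, connected, causally convex and open subset $O\subseteq X$. It defines a morphism $\iota_O:O\to X$.
\end{defi}

As usual, we replace $\FLoc$ by an equivalent small category.

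\begin{defi}\label{def:theory}
A {\em theory} with values in a category $\TT$ is a functor $\AAA:\FLoc\to\TT$ that sends $W$ to isomorphisms. We use the same symbol for the induced functor $\AAA:\FLoc[W^{-1}]\to\TT$ on the localized category.
\end{defi}

\begin{ex}\label{ex:theories}
A coframe determines a metric, an orientation, a time-orientation and a spin structure. Hence, every locally covariant AQFT satisfying time-slice, defined on the usual category $\Loc_4$ or on its spin version, gives a theory with values in unital $\ast$-algebras. This includes theories with values in $C^\ast$-algebras or von Neumann algebras. If an AQFT takes values in differential graded $\ast$-algebras and sends Cauchy morphisms to quasi-isomorphisms, then its cohomology is a theory. Finally, the solutions of a natural field equation with a well-posed Cauchy problem form a theory with values in $\Set^\op$.
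\end{ex}

Note that Definition \ref{def:theory} requires neither Einstein causality nor injectivity of the maps $\AAA(\iota_O)$. We shall recognize Cauchy morphisms by the following standard criterion.

\begin{lem}\label{lem:Cauchy}
If every inextensible causal curve in $X$ meets the region $O\subseteq X$, then $\iota_O\in W$.
\end{lem}
\begin{proof}
The region $O$ is globally hyperbolic, so it has a Cauchy surface $\Sigma$. By causal convexity, an inextensible timelike curve in $X$ meets $O$ in a single segment. This segment is inextensible in $O$, hence it meets $\Sigma$ exactly once.
\end{proof}

We fix an open interval $I\ni 0$ and a smooth function $\Omega:I\to\bbR^{>0}$. Our reference spacetime is
\begin{equation}\label{eqn:M}
M\,:=\,I\times\bbR^3~,\qquad e\,:=\,\Omega(t)\,\big(\dd t,\dd x^1,\dd x^2,\dd x^3\big)\quad,
\end{equation}
with points $x=(t,\bx)$. For $I=\bbR$ and $\Omega=1$ this is the Minkowski spacetime. For $I=(-\infty,1)$ and $\Omega=(1-t)^{-1}$ it is the flat chart of the de Sitter spacetime. The translation $x^3\mapsto x^3+\epsilon$ defines an automorphism $\tau_\epsilon$ of $M$. Distances in $\bbR^3$ are always Euclidean, and we write $U_r:=\{\bx:\dist(\bx,U)<r\}$ for $U\subseteq\bbR^3$.


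\section{\label{sec:localization}Translations in the localization of $\FLoc$ at Cauchy morphisms}
The aim of this section is to factorize $\tau_\epsilon$ in the automorphism group of $M\in\FLoc[W^{-1}]$. We fix $\delta>0$ with $[-2\delta,2\delta]\subset I$. Let $\F$ be the set of smooth functions $f:M\to[-1,1]$ that vanish for $|t|\geq\delta$. For $f\in\F$, denote by $M_f$ the manifold $M$ with the coframe
\begin{equation}
e_f\,:=\,\Omega(t)\,\big(\dd t,\dd x^1,\dd x^2,\dd x^3-f\,\dd t\big)\quad.
\end{equation}
The function $t$ increases strictly along future-directed causal curves in $M_f$, and these curves satisfy
\begin{equation}\label{eqn:speed}
|\dd\bx/\dd t|\,\leq\,2\quad.
\end{equation}
Hence, all level sets of $t$ are Cauchy surfaces and $M_f\in\FLoc$. The slabs
\begin{equation}
P\,:=\,(-2\delta,-\delta)\times\bbR^3~,\qquad Q\,:=\,(\delta,2\delta)\times\bbR^3
\end{equation}
carry coframes that do not depend on $f$, and their inclusions $p_f:P\to M_f$ and $q_f:Q\to M_f$ are Cauchy morphisms. We thus obtain the relative Cauchy evolution
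\begin{equation}\label{eqn:S}
S_f\,:=\,q_0\,q_f^{-1}\,p_f\,p_0^{-1}\,:\,M\longrightarrow M\quad,
\end{equation}
which is an automorphism in $\FLoc[W^{-1}]$. Clearly, $S_0=\id$. The next proposition expresses finite propagation speed in the localized category.

\begin{propo}\label{prop:propagation}
Let $O\subseteq(-\delta,\delta)\times\bbR^3$ be a region of $M$ and let $U\subseteq\bbR^3$ be its projection. Then there exist a region $O^+\subseteq(\delta,2\delta)\times U_{14\delta}$ of $M$ and, for each $f\in\F$, a morphism $\gamma_f:O\to O^+$ in $\FLoc[W^{-1}]$ such that
\begin{equation}
S_f\,\iota_O\,=\,\iota_{O^+}\,\gamma_f\quad.
\end{equation}
The morphism $\gamma_f$ depends only on the restriction of $f$ to $I\times U_{14\delta}$.
\end{propo}
\begin{proof}
Consider the open subsets
\begin{subequations}
\begin{align}
R^-\,&:=\,\big\{(t,\bx)\,:\,-2\delta<t<\delta\,,~\dist(\bx,U)<2\delta-2t\big\}\,\subseteq\,M\quad,\\
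R^+\,&:=\,\big\{(t,\bx)\,:\,-2\delta<t<2\delta\,,~\dist(\bx,U)<10\delta+2t\big\}\,\subseteq\,M_f\quad.
\end{align}
\end{subequations}
Each of their time slices is a connected neighborhood of $U$. Hence, $R^\pm$, $O^-:=R^-\cap P$ and $O^+:=R^+\cap Q$ are connected. We have $O\subseteq R^-$ and $O^-\subseteq R^+\subseteq I\times U_{14\delta}$.

By \eqref{eqn:speed}, a past-directed causal curve in $M$ that starts in $R^-$ stays in $R^-$ as long as $t>-2\delta$. Therefore, $R^-$ is a region of $M$ and every inextensible causal curve in $R^-$ meets $O^-$. Similarly, a future-directed causal curve in $M_f$ that starts in $R^+$ stays in $R^+$ as long as $t<2\delta$. Therefore, $R^+$ is a region of $M_f$ and every inextensible causal curve in $R^+$ meets $O^+$. By Lemma \ref{lem:Cauchy}, the two backward arrows in the zig-zag of inclusions
\begin{equation}\label{eqn:zigzag}
O\longrightarrow R^-\longleftarrow O^-\longrightarrow R^+\longleftarrow O^+
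\end{equation}
are Cauchy morphisms. Let $\gamma_f$ be the resulting morphism in $\FLoc[W^{-1}]$. It involves $f$ only through the coframe of $R^+$. The zig-zag \eqref{eqn:zigzag} maps by inclusions to the zig-zag
\begin{equation}
M\stackrel{\id}{\longrightarrow}M\stackrel{p_0}{\longleftarrow}P\stackrel{p_f}{\longrightarrow}M_f\stackrel{q_f}{\longleftarrow}Q\quad,
\end{equation}
and all squares commute. Composing with $q_0$ gives the claim.
\end{proof}

\begin{lem}\label{lem:translation}
If $\nu\in\F$ depends only on $t$, then $S_\nu=\tau_\epsilon$ with $\epsilon=\int\nu(t)\,\dd t$.
\end{lem}
\begin{proof}
The map $\psi(t,\bx):=\big(t,x^1,x^2,x^3-\int_{-\delta}^t\nu\big)$ is an isomorphism $\psi:M_\nu\to M$ in $\FLoc$. It satisfies $\psi\,p_\nu=p_0$ and $\psi\,q_\nu=\tau_{-\epsilon}\,q_0$. Insert these identities into \eqref{eqn:S}.
\end{proof}

For $\by\in\bbR^3$, we introduce the region
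\begin{equation}\label{eqn:Oy}
O_\by\,:=\,\big\{(t,\bx)\,:\,|t|<\delta\,,~|\bx-\by|>15\delta+|t|\big\}\,\subseteq\,M\quad.
\end{equation}
It is the part of the slab $|t|<\delta$ that is causally disjoint from a closed ball around $\by$. An automorphism $\sigma$ of $M$ with $\sigma\,\iota_{O_\by}=\iota_{O_\by}$ should be thought of as supported near $\by$.

\begin{theo}\label{theo:fragmentation}
Let $O\subseteq(-\delta,\delta)\times\bbR^3$ be a bounded region of $M$ and let $|\epsilon|\leq\delta$. There exists a finite family of points of $\bbR^3$ with the following property. For every ordering $\by_1,\dots,\by_k$ of this family, there are compactly supported functions $f_0=0,f_1,\dots,f_k\in\F$ such that
\begin{equation}\label{eqn:fragmentation}
S_{f_i}\,\iota_{O_{\by_i}}\,=\,S_{f_{i-1}}\,\iota_{O_{\by_i}}\quad\text{for all }i~,\qquad S_{f_k}\,\iota_O\,=\,\tau_\epsilon\,\iota_O\quad.
\end{equation}
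In particular, the automorphisms $\sigma_i:=S_{f_{i-1}}^{-1}\,S_{f_i}$ of $M\in\FLoc[W^{-1}]$ satisfy
\begin{equation}
\sigma_i\,\iota_{O_{\by_i}}\,=\,\iota_{O_{\by_i}}~,\qquad\tau_\epsilon\,\iota_O\,=\,\sigma_1\cdots\sigma_k\,\iota_O\quad.
\end{equation}
\end{theo}
\begin{proof}
Choose $\nu\in C^\infty_\cc(-\delta,\delta)$ with $|\nu|\leq1$ and $\int\nu=\epsilon$. Let $U$ be the projection of $O$. Choose finitely many smooth functions $\chi_i\geq0$ on $\bbR^3$, with $\chi_i$ supported in the ball of radius $\delta$ around some point $\by_i$, whose sum is $\leq1$ everywhere and equal to $1$ on $U_{14\delta}$. For any ordering of these functions, set
\begin{equation}
f_i(t,\bx)\,:=\,\nu(t)\,\big(\chi_1(\bx)+\dots+\chi_i(\bx)\big)\quad.
\end{equation}
The $14\delta$-neighborhood of the projection of $O_{\by_i}$ is $\{|\bx-\by_i|>\delta\}$, and $f_i=f_{i-1}$ over this set. Hence, the first identity in \eqref{eqn:fragmentation} follows from Proposition \ref{prop:propagation}. Since $f_k=\nu$ on $I\times U_{14\delta}$, the same proposition and Lemma \ref{lem:translation} give $S_{f_k}\,\iota_O=S_\nu\,\iota_O=\tau_\epsilon\,\iota_O$.
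\end{proof}

Let us spell out what this means for a theory $\AAA$ with values in algebras. We say that an element of $\AAA(M)$ is {\em localized} in a region $O$ if it lies in the image of $\AAA(\iota_O)$.

\begin{defi}\label{def:attached}
An element of $\AAA(M)$ is {\em attached} to a compact set $K\subset\bbR^3$ if it is localized in $O_\by$ for every $\by$ with $\dist(\by,K)>16\delta$.
\end{defi}

An element that is attached to $K$ need not be localized near $K$. The typical example is the flux of a closed $2$-form through a surface with boundary $K$. Such a surface can be deformed to avoid any one ball away from $K$, but not all of them at once.

\begin{cor}\label{cor:motion}
Let $K,K^\prime\subset\bbR^3$ be compact with $\dist(K,K^\prime)>32\delta$, and let $O$ and $\epsilon$ be as in Theorem \ref{theo:fragmentation}. Then there exists an automorphism $\beta$ of $\AAA(M)$ such that
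\begin{itemize}
\item[a)] $\beta(A)=\AAA(\tau_\epsilon)(A)$ for every $A$ that is localized in $O$ and attached to $K$,
\item[b)] $\beta(B)=B$ for every $B$ that is attached to $K^\prime$.
\end{itemize}
\end{cor}
\begin{proof}
Every point has distance $>16\delta$ from $K$ or from $K^\prime$. Order the points in Theorem \ref{theo:fragmentation} such that $\dist(\by_i,K^\prime)>16\delta$ for $i\leq j$ and $\dist(\by_i,K)>16\delta$ for $i>j$. Set $\beta:=\AAA(\sigma_1\cdots\sigma_j)$. Each $\AAA(\sigma_i)$ with $i\leq j$ fixes $B$, which proves item b). Each $\AAA(\sigma_i)$ with $i>j$ fixes $A$, hence $\AAA(\tau_\epsilon)(A)=\AAA(\sigma_1\cdots\sigma_k)(A)=\beta(A)$.
\end{proof}


\section{\label{sec:fluxes}Flux observables of massless fields}
We first recall the massless field of helicity $s=n/2$, where $n\geq2$ is an integer. Its equation is conformally invariant \cite{PenroseRindler}. After the usual rescaling of the field by a power of $\Omega$, its description on $M$ is therefore the same as on the Minkowski spacetime. We use the complex linear coordinates
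\begin{equation}
\begin{pmatrix}x^{00}&x^{01}\\x^{10}&x^{11}\end{pmatrix}\,:=\,\begin{pmatrix}t+x^3&x^1-\mathrm{i}x^2\\x^1+\mathrm{i}x^2&t-x^3\end{pmatrix}
\end{equation}
and the dual vector fields $\partial_{AB}$, with $A,B\in\{0,1\}$. Repeated indices are summed over. The field $\phi_{A_1\dots A_n}$ is totally symmetric and satisfies
\begin{equation}\label{eqn:field}
\partial_{A_0B}\,\phi_{A_1A_2\dots A_n}\,=\,\partial_{A_1B}\,\phi_{A_0A_2\dots A_n}\quad.
\end{equation}
For $n=2$ it is the self-dual Maxwell field, and for $n=4$ it is the linearized Weyl spinor.
\sk

The {\em linear observables} form the complex vector space $\LLL$ that is spanned by symbols $\phi_{A_1\dots A_n}(k)$, for $k\in C^\infty_\cc(M,\bbC)$, modulo linearity in $k$, symmetry in the indices and the weak form of \eqref{eqn:field}. We denote by $\LLL(O)\subseteq\LLL$ the span of the symbols with $\supp k\subseteq O$. Translations act on $\LLL$ by $k\mapsto k\circ\tau_{-\epsilon}$. Every $\Phi\in\LLL$ can be evaluated on a smooth solution $u$ of \eqref{eqn:field}, and we write $\Phi(u)\in\bbC$ for the result.

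Let $D$ be the solution of the flat wave equation with $D\vert_{t=0}=0$ and with $\partial_tD\vert_{t=0}$ the Dirac distribution $\delta_0$. It is real, odd and supported on the light cone. Since $\det(\partial_{AB})\,D=0$, the formula
\begin{equation}\label{eqn:form}
\big\langle\phi_{A_1\dots A_n}(k),\phi_{B_1\dots B_n}(k^\prime)\big\rangle\,:=\,\iint k(x)\,\overline{k^\prime(y)}\,\big(\partial_{A_1B_1}\cdots\partial_{A_nB_n}D\big)(x-y)\,\dd^4x\,\dd^4y
\end{equation}
defines a sesquilinear form on $\LLL$. It satisfies $\overline{\langle\Psi,\Phi\rangle}=(-1)^{n+1}\langle\Phi,\Psi\rangle$. Up to a non-zero constant, $\langle\Phi,\Psi\rangle$ is the (anti)commutator of the quantized observables $\Phi$ and $\Psi^\ast$. Each $\Psi\in\LLL$ determines a smooth solution $u_\Psi$ of \eqref{eqn:field} such that $\langle\Phi,\Psi\rangle=\Phi(u_\Psi)$ for all $\Phi$.
\sk

Our fluxes are smeared versions of Penrose's charge integrals \cite{PenroseRindler}. Set $m:=n-2$ and consider the spinors
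\begin{equation}
o\,:=\,(1,0)~,\qquad\omega_\epsilon\,:=\,(x^{00},x^{10})-\epsilon\,o\quad.
\end{equation}
For $\omega=o$ or $\omega=\omega_\epsilon$, we define the $2$-form
\begin{equation}
F_\omega[\phi]\,:=\,\phi_{ABC_1\dots C_m}\,\omega^{C_1}\cdots\omega^{C_m}\,\dd x^{A0}\wedge\dd x^{B1}\quad.
\end{equation}
This form is closed as a consequence of \eqref{eqn:field}. Indeed, $\dd\omega^C$ is a multiple of $\dd x^{C0}$, so each term of $\dd F_\omega$ contracts an expression that is symmetric in $A,B,C$ with $\dd x^{C0}\wedge\dd x^{A0}$ or with $\dd x^{C1}\wedge\dd x^{B1}$.

Fix a real function $\rho\in C^\infty_\cc(-\delta,\delta)$ with $\int\rho=1$. For a real $1$-form $a\in\Omega^1_\cc(\bbR^3)$, the {\em flux observable} is
\begin{equation}
\Phi_\omega(a)\,:=\,\int\dd t~\rho(t)\int_{\{t\}\times\bbR^3}F_\omega[\phi]\wedge a~\in~\LLL\quad.
\end{equation}
By Stokes' theorem, $\Phi_\omega(\dd\chi)=0$ for all $\chi\in C^\infty_\cc(\bbR^3)$.

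\begin{lem}\label{lem:avoid}
Let $K:=\supp\dd a$.
\begin{itemize}
\item[a)] If $\dist(\by,K)>16\delta$, then $\Phi_\omega(a)\in\LLL(O_\by)$.
\item[b)] The solution $u_{\Phi_\omega(a)}$ vanishes at all points $(t,\bx)$ with $\dist(\bx,K)>|t|+\delta$.
\end{itemize}
\end{lem}
\begin{proof}
Let $B$ be a closed ball that is disjoint from $K$. By the Poincar\'e lemma, there exists $\chi\in C^\infty_\cc(\bbR^3)$ such that $a-\dd\chi$ vanishes near $B$. Since $\Phi_\omega(a)=\Phi_\omega(a-\dd\chi)$, the flux is represented by test functions that are supported in $(-\delta,\delta)\times(\bbR^3\setminus B)$. For item a), take the ball of radius $16\delta$ around $\by$. For item b), take the ball of radius $|t|+\delta$ around $\bx$ and use the support of $D$.
\end{proof}

We now fix $a,a^\prime\in\Omega^1_\cc(\bbR^3)$ such that $K:=\supp\dd a$ and $K^\prime:=\supp\dd a^\prime$ are disjoint and
\begin{equation}\label{eqn:link}
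\int_{\bbR^3}\dd a\wedge a^\prime\,=\,1\quad.
\end{equation}
For instance, one can take for $\dd a$ and $\dd a^\prime$ Thom forms of the two components of a suitably oriented Hopf link. From now on, $\delta$ is chosen so small that $\dist(K,K^\prime)>50\delta$. We set
\begin{equation}\label{eqn:PhiPsi}
\Phi\,:=\,\Phi_{\omega_0}(a)~,\qquad\Psi\,:=\,\Phi_{\omega_0}(a^\prime)~,\qquad\ell(\epsilon)\,:=\,\langle\tau_\epsilon\Phi,\Psi\rangle\quad.
\end{equation}

\begin{propo}\label{prop:linking}
On the interval $[-\delta,\delta]$, the function $\ell$ is a polynomial of degree exactly $m=n-2$. In particular, it is not constant for $n\geq3$.
\end{propo}
\begin{proof}
We have $\tau_\epsilon\Phi=\Phi_{\omega_\epsilon}(a_\epsilon)$, where $a_\epsilon$ is the translate of $a$. By Cartan's formula, $a_\epsilon-a$ is the sum of a form $\dd\chi$ with $\chi\in C_\cc^\infty(\bbR^3)$ and of a form that is supported within distance $\delta$ of $K$. The first summand has zero flux observable. The second does not contribute to the pairing with $\Psi$, by item b) of Lemma \ref{lem:avoid}. Hence,
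\begin{equation}
\ell(\epsilon)\,=\,\big\langle\Phi_{\omega_\epsilon}(a),\Phi_{\omega_0}(a^\prime)\big\rangle\quad.
\end{equation}
This is a polynomial of degree $\leq m$, and the coefficient of $\epsilon^m$ is $(-1)^m\langle\Phi_o(a),\Phi_{\omega_0}(a^\prime)\rangle$. Exchanging the arguments, it remains to show that $\langle\Phi_{\omega_0}(a^\prime),\Phi_o(a)\rangle\neq0$.
\sk

We reduce this to the Maxwell field. Denote by $\Phi^{\mathrm{Max}}(a)$ the flux observable for $n=2$, by $v_{AB}$ the solution that it determines, and by $G:=v_{AB}\,\dd x^{A0}\wedge\dd x^{B1}$ the associated closed $2$-form. By \eqref{eqn:form}, the solution $u:=u_{\Phi_o(a)}$ is
\begin{equation}
u_{ABC_1\dots C_m}\,=\,\partial_{C_10}\cdots\partial_{C_m0}\,v_{AB}\quad.
\end{equation}
Consider the complex vector field $E:=x^{00}\partial_{00}+x^{10}\partial_{10}$. It satisfies
\begin{equation}
x^{C_10}\cdots x^{C_m0}\,\partial_{C_10}\cdots\partial_{C_m0}\,=\,E\,(E-1)\cdots(E-m+1)\quad,
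\end{equation}
and its Lie derivative $\mathcal{L}_E$ fixes $\dd x^{A0}$ and annihilates $\dd x^{B1}$. Therefore,
\begin{equation}
F_{\omega_0}[u]\,=\,(\mathcal{L}_E-1)(\mathcal{L}_E-2)\cdots(\mathcal{L}_E-m)\,G\,=\,(-1)^m\,m!\,G+\dd H\quad.
\end{equation}
In the second step we used Cartan's formula and $\dd G=0$. The $1$-form $H$ is a linear combination of contractions of $E$ with the forms $\mathcal{L}_E^jG$, so $\supp H\subseteq\supp G$. By item b) of Lemma \ref{lem:avoid}, $H$ vanishes on $(-\delta,\delta)\times K^\prime$. Stokes' theorem then shows that $\dd H$ does not contribute to $\Phi_{\omega_0}(a^\prime)(u)$. We conclude that
\begin{equation}
\big\langle\Phi_{\omega_0}(a^\prime),\Phi_o(a)\big\rangle\,=\,(-1)^m\,m!~\big\langle\Phi^{\mathrm{Max}}(a^\prime),\Phi^{\mathrm{Max}}(a)\big\rangle\,=\,-\mathrm{i}\,(-1)^m\,m!\quad,
\end{equation}
where the last step is proven in Appendix \ref{app:Maxwell}.
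\end{proof}


\section{\label{sec:nogo}No-go theorems}
We begin with the quantum case. The following definition covers polynomial field algebras as well as algebras of bounded operators.

\begin{defi}\label{def:contains}
Let $\AAA$ be a theory with values in unital $\ast$-algebras over $\bbC$ such that $\AAA(M)\neq0$. We say that $\AAA$ {\em contains the massless field of helicity $n/2$ on $M$} if there exists a map $w:\LLL\to\AAA(M)$ with the following properties:
\begin{itemize}
\item[(i)] Localization: $w(\Phi)$ is localized in $O$, for all regions $O\subseteq M$ and all $\Phi\in\LLL(O)$.
\item[(ii)] Covariance: $\AAA(\tau_\epsilon)\circ w=w\circ\tau_\epsilon$, for all $\epsilon\in\bbR$.
\item[(iii)] Canonical relations: Either there is a constant $c\in\bbC\setminus\{0\}$ such that
\begin{equation}\label{eqn:CCR}
w(\Phi)\,w(\Psi)^\ast-(-1)^n\,w(\Psi)^\ast\,w(\Phi)\,=\,c\,\langle\Phi,\Psi\rangle\,1
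\end{equation}
for all $\Phi,\Psi\in\LLL$, or $n$ is even, $w$ takes unitary values and there is a constant $c\in\bbR\setminus\{0\}$ such that
\begin{equation}\label{eqn:Weyl}
w(\Phi)\,w(\Psi)\,w(\Phi)^\ast\,w(\Psi)^\ast\,=\,e^{\mathrm{i}c\,\mathrm{Re}\langle\Phi,\Psi\rangle}\,1
\end{equation}
for all $\Phi,\Psi\in\LLL$.
\end{itemize}
\end{defi}

The image of $w$ is not required to generate $\AAA(M)$, and nothing is assumed about the values of $\AAA$ on other spacetimes.

\begin{theo}\label{theo:quantum}
Let $M$ be any spacetime of the form \eqref{eqn:M} and let $n\geq3$. Then no theory contains the massless field of helicity $n/2$ on $M$.
\end{theo}
\begin{proof}
Suppose that $\AAA$ and $w$ exist, and consider the fluxes $\Phi$ and $\Psi$ from \eqref{eqn:PhiPsi}. By item a) of Lemma \ref{lem:avoid}, $w(\Phi)$ is attached to $K$ and $w(\lambda\Psi)$ is attached to $K^\prime$, for all $\lambda\in\bbC$. For sufficiently large $r$, the flux $\Phi$ lies in $\LLL(O)$ for the bounded region
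\begin{equation}\label{eqn:O}
O\,:=\,\big\{(t,\bx)\,:\,|t|<\delta\,,~|\bx|<r-|t|\big\}\quad.
\end{equation}
Given $|\epsilon|\leq\delta$, Corollary \ref{cor:motion} provides an automorphism $\beta$ of $\AAA(M)$ such that
\begin{equation}
\beta\big(w(\Phi)\big)\,=\,w(\tau_\epsilon\Phi)~,\qquad\beta\big(w(\lambda\Psi)\big)\,=\,w(\lambda\Psi)\quad\text{for all }\lambda\in\bbC\quad.
\end{equation}
Applying $\beta$ to \eqref{eqn:CCR} gives $\ell(\epsilon)=\ell(0)$. In the case of \eqref{eqn:Weyl}, we apply $\beta$ to the relation for $\Phi$ and $\lambda\Psi$. This gives $\exp\big(\mathrm{i}c\,\mathrm{Re}\big(\bar\lambda\,(\ell(\epsilon)-\ell(0))\big)\big)=1$ for all $\lambda$, hence again $\ell(\epsilon)=\ell(0)$. So $\ell$ is constant on $[-\delta,\delta]$, which contradicts Proposition \ref{prop:linking}.
\end{proof}

\begin{cor}\label{cor:HK}
Let $s\geq3/2$. The free massless net of helicity $\pm s$ on the Minkowski spacetime is not isomorphic, as a translation covariant net, to the Minkowski net of a locally covariant AQFT satisfying time-slice, nor to a subnet of such a net. This holds for the nets of field algebras, of $C^\ast$-algebras and of von Neumann algebras.
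\end{cor}
\begin{proof}
In each case the smeared fields or their Weyl operators define a map $w$ as in Definition \ref{def:contains}. Now use Example \ref{ex:theories} and Theorem \ref{theo:quantum}.
\end{proof}

For $s=2$ this says that linearized gravity has no extension to arbitrary backgrounds, so some restriction like the one in \cite{FewsterHunt} is unavoidable. By Example \ref{ex:theories}, this does not change if one adds ghost fields and demands the time-slice axiom only up to quasi-isomorphism.
\sk

We now turn to classical field equations. Here we do not use any bracket, but we assume instead that there are no additional fields on $M$.

\begin{theo}\label{theo:classical}
Let $M$ be any spacetime of the form \eqref{eqn:M} and let $n\geq3$. There exists no functor $\Sol:\FLoc^\op\to\Set$ that sends Cauchy morphisms to bijections and for which $\Sol(O)$ is the set of smooth solutions of \eqref{eqn:field} on $O$, for all regions $O\subseteq M$, compatibly with restrictions and with the translations $\tau_\epsilon$.
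\end{theo}
\begin{proof}
Suppose that $\Sol$ exists. Each $S_f$ then induces a bijection $S_f^\ast$ of $\Sol(M)$, which need not be linear and need not preserve the zero solution. Let $\Phi$ and $\Psi$ be as in \eqref{eqn:PhiPsi} and set $u:=u_\Psi$. Apply Theorem \ref{theo:fragmentation} to the region \eqref{eqn:O} and to $|\epsilon|\leq\delta$, with any ordering of the points. We define the solutions
\begin{equation}
d_i\,:=\,S_{f_i}^\ast(u)-S_{f_i}^\ast(0)~,\qquad i=0,\dots,k\quad.
\end{equation}
Then $\Phi(d_0)=\ell(0)$, and the second identity in \eqref{eqn:fragmentation} gives $\Phi(d_k)=\Phi(\tau_\epsilon^\ast u)=\ell(\epsilon)$. By the first identity in \eqref{eqn:fragmentation}, we have $d_i=d_{i-1}$ on $O_{\by_i}$. We claim that $\Phi(d_i)=\Phi(d_{i-1})$ for all $i$.

If $\dist(\by_i,K)>16\delta$, then the claim holds because $\Phi\in\LLL(O_{\by_i})$. Otherwise, $\dist(\by_i,K^\prime)>34\delta$. Consider in this case the region
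\begin{equation}
V\,:=\,\big\{(t,\bx)\,:\,|t|<\delta\,,~|\bx-\by_i|<17\delta-|t|\big\}\quad.
\end{equation}
All points of the region $V^+$ from Proposition \ref{prop:propagation} satisfy $|t|<2\delta$ and $|\bx-\by_i|<31\delta$, hence $\dist(\bx,K^\prime)>3\delta$. By item b) of Lemma \ref{lem:avoid}, $u$ vanishes on $V^+$. Since $S_f\,\iota_V$ factorizes through $\iota_{V^+}$, the solutions $S_f^\ast(u)$ and $S_f^\ast(0)$ agree on $V$, for every $f\in\F$. Thus $d_i=0=d_{i-1}$ on $V$. The regions $V$ and $O_{\by_i}$ cover the slab $|t|<\delta$, in which $\Phi$ is supported. This proves the claim.

It follows that $\ell(\epsilon)=\ell(0)$ for all $|\epsilon|\leq\delta$, which contradicts Proposition \ref{prop:linking}.
\end{proof}

\begin{rem}
Both proofs use the theory only on the spacetimes $M_{f_i}$, on $M_\nu\cong M$ and on their regions. By Proposition \ref{prop:linking}, there are arbitrarily small $\epsilon$ with $\ell(\epsilon)\neq\ell(0)$. Keeping $\delta$ and the functions $\chi_i$ fixed and rescaling $\nu$, we can therefore make all $f_i$ arbitrarily small in the $C^\infty$-topology, with supports in a fixed compact set. So the obstruction is already present for weak and compactly supported perturbations of $M$. It is also not removed by energy conditions. The dust universe $\Omega=(1+t)^2$ on $I=(-1,\infty)$ satisfies the dominant and strong energy conditions strictly, hence so do these perturbations. For this choice of $M$, both theorems hold for theories that are defined only on spacetimes satisfying the two energy conditions.
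\end{rem}


\section{\label{sec:example}Example: Massive fields}
The hypotheses on mass and helicity in Theorem \ref{theo:quantum} cannot be dropped. In this section $M$ is the Minkowski spacetime with metric $\eta$, and $s\geq0$ is an integer. The free field of mass $\mu>0$ and spin $s$ is a symmetric $s$-tensor $\psi$ that is traceless, divergence-free and annihilated by $\square+\mu^2$. Its commutator is
\begin{equation}\label{eqn:massive}
[\psi(k),\psi(k^\prime)]\,=\,\mathrm{i}\,(-1)^s\int k\cdot\Pi\,\Delta_\mu\,k^\prime\quad.
\end{equation}
Here $\Delta_\mu$ is the causal propagator of $\square+\mu^2$, and $\Pi$ is the differential operator whose symbol on the mass shell is the orthogonal projector onto the traceless symmetric tensors that are transverse to the momentum. It is a polynomial in $\eta_{ab}+\mu^{-2}\partial_a\partial_b$. A theory is said to contain this field if $\psi$ is realized in $\AAA(M)$ with the localization and covariance properties from Definition \ref{def:contains}. The following construction is standard.

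\begin{propo}\label{prop:massive}
For all $\mu>0$ and all integers $s\geq0$, the free field of mass $\mu$ and spin $s$ is contained in a locally covariant AQFT that satisfies Einstein causality and the time-slice axiom.
\end{propo}
\begin{proof}
On every spacetime, consider the operator $\nabla^a\nabla_a+\mu^2$ on symmetric $s$-tensors. It is normally hyperbolic, and it is formally self-adjoint for $(-1)^s$ times the fiber metric, which is non-degenerate but in general indefinite. Its canonical quantization is a locally covariant AQFT with the required properties, see \cite[Chapter 4]{BGP}. Denote its field on $M$ by $\varphi$ and set $\psi(k):=\varphi(\Pi k)$. Since $\Pi$ is a Poincar\'e invariant differential operator, $\psi$ is local and covariant. Modulo $\square+\mu^2$, the operator $\Pi$ is formally self-adjoint and idempotent, and its trace and divergence vanish. This gives the field equations for $\psi$ and the commutator \eqref{eqn:massive}.
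\end{proof}

\begin{cor}\label{cor:classification}
The free field of mass $\mu\geq0$ and integer spin or helicity $s$ on the Minkowski spacetime is contained in a locally covariant AQFT satisfying time-slice if and only if $\mu>0$ or $s\leq1$.
\end{cor}
\begin{proof}
The massive case is Proposition \ref{prop:massive}. For $\mu=0$, the case $s=0$ is the wave equation \cite{BFV}, the case $s=1$ is the Maxwell field strength \cite{DappiaggiLang}, and $s\geq2$ is excluded by Theorem \ref{theo:quantum}.
\end{proof}

\begin{rem}
For $s\geq1$, the theory in Proposition \ref{prop:massive} contains additional fields of lower spin, some of which have negative norm in the Fock vacuum. The massless case is thus strictly worse than the massive one, since Theorem \ref{theo:quantum} shows that there even such additional fields do not help.
\end{rem}


\appendix
\section{\label{app:Maxwell}The linking commutator of the Maxwell field}
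We prove that $\langle\Phi^{\mathrm{Max}}(a^\prime),\Phi^{\mathrm{Max}}(a)\rangle=-\mathrm{i}$ for the forms $a$ and $a^\prime$ in \eqref{eqn:link}. This is the well-known commutator of linked electric and magnetic fluxes \cite{Roberts,BCRV}, written in our conventions.

For $n=2$, the pullback of $\phi_{AB}\,\dd x^{A0}\wedge\dd x^{B1}$ to a time slice is the contraction of the Euclidean volume form with the vector field
\begin{equation}
\mathbf{F}\,=\,\big(\mathrm{i}\,(\phi_{00}-\phi_{11})\,,~\phi_{00}+\phi_{11}\,,~-2\mathrm{i}\,\phi_{01}\big)\quad.
\end{equation}
At $t=0$ we have $D=\partial_t^2D=0$ and $\partial_tD=\delta_0$. Hence, the equal-time kernel of \eqref{eqn:form}, with rows and columns indexed by $\phi_{00},\phi_{01},\phi_{11}$, is
\begin{equation}
\frac{1}{2}\begin{pmatrix}\partial_3&\partial_{01}&0\\\partial_{10}&0&\partial_{01}\\0&\partial_{10}&-\partial_3\end{pmatrix}\delta_0~,\qquad\text{where}\quad\partial_{01}=\tfrac12(\partial_1+\mathrm{i}\partial_2)~,\quad\partial_{10}=\tfrac12(\partial_1-\mathrm{i}\partial_2)\quad.
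\end{equation}
It follows that the equal-time kernel of $\langle\mathbf{F}_j,\mathbf{F}_k\rangle$ is $\mathrm{i}\,\varepsilon_{jkl}\,\partial_l\delta_0$.

Let $G_0$ be the smooth closed $2$-form of the solution that is determined by the flux of $a$ at the sharp time $t=0$. By the previous formula, its pullback to $t=0$ is $-\mathrm{i}\,\dd a$. By the argument in Lemma \ref{lem:avoid}, it vanishes at all points with $\dist(\bx,K)>|t|$. Setting $h(t):=\int_{\{t\}\times\bbR^3}G_0\wedge a^\prime$, we have
\begin{equation}
\big\langle\Phi^{\mathrm{Max}}(a^\prime),\Phi^{\mathrm{Max}}(a)\big\rangle\,=\,\iint\rho(t)\,\rho(t^\prime)\,h(t-t^\prime)\,\dd t\,\dd t^\prime\quad.
\end{equation}
By Cartan's formula and Stokes' theorem, $h^\prime(t)$ is the integral of $G_0(\partial_t,\,\cdot\,)\wedge\dd a^\prime$ over the time slice. This vanishes for $|t|<2\delta$ because $G_0$ is then zero over $K^\prime$. Therefore, $h(t)=h(0)=-\mathrm{i}\int\dd a\wedge a^\prime=-\mathrm{i}$ for $|t|<2\delta$, which proves the claim.


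\begin{thebibliography}{99}

\bibitem{AragoneDeser} C.~Aragone and S.~Deser, ``Consistency problems of hypergravity,'' Phys.\ Lett.\ B \textbf{86}, 161 (1979).

\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, {\em Wave equations on Lorentzian manifolds and quantization}, Eur.\ Math.\ Soc., Z\"urich (2007).

\bibitem{BBS} X.~Bekaert, N.~Boulanger and P.~Sundell, ``How higher-spin gravity surpasses the spin-two barrier,'' Rev.\ Mod.\ Phys.\ \textbf{84}, 987 (2012).

\bibitem{BCM1} V.~Benedetti, H.~Casini and J.~M.~Mag\'an, ``Generalized symmetries of the graviton,'' JHEP \textbf{05}, 045 (2022).

\bibitem{BCM2} V.~Benedetti, H.~Casini and J.~M.~Mag\'an, ``Generalized symmetries and Noether's theorem in QFT,'' JHEP \textbf{08}, 304 (2022).

\bibitem{BGS} M.~Benini, L.~Giorgetti and A.~Schenkel, ``A skeletal model for $2$d conformal AQFTs,'' Commun.\ Math.\ Phys.\ \textbf{395}, 269 (2022).

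\bibitem{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, ``The generally covariant locality principle: A new paradigm for local quantum field theory,'' Commun.\ Math.\ Phys.\ \textbf{237}, 31 (2003).

\bibitem{Buchdahl} H.~A.~Buchdahl, ``On the compatibility of relativistic wave equations for particles of higher spin in the presence of a gravitational field,'' Nuovo Cim.\ \textbf{10}, 96 (1958).

\bibitem{BCRV} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli, ``Linking numbers in local quantum field theory,'' Lett.\ Math.\ Phys.\ \textbf{109}, 829 (2019).

\bibitem{DappiaggiLang} C.~Dappiaggi and B.~Lang, ``Quantization of Maxwell's equations on curved backgrounds and general local covariance,'' Lett.\ Math.\ Phys.\ \textbf{101}, 265 (2012).

\bibitem{FewsterSplit} C.~J.~Fewster, ``The split property for locally covariant quantum field theories in curved spacetime,'' Lett.\ Math.\ Phys.\ \textbf{105}, 1633 (2015).

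\bibitem{FewsterCM} C.~J.~Fewster, ``An analogue of the Coleman-Mandula theorem for quantum field theory in curved spacetimes,'' Commun.\ Math.\ Phys.\ \textbf{357}, 353 (2018).

\bibitem{FewsterHunt} C.~J.~Fewster and D.~S.~Hunt, ``Quantization of linearized gravity in cosmological vacuum spacetimes,'' Rev.\ Math.\ Phys.\ \textbf{25}, 1330003 (2013).

\bibitem{FV} C.~J.~Fewster and R.~Verch, ``Algebraic quantum field theory in curved spacetimes,'' in: {\em Advances in algebraic quantum field theory}, 125--189, Springer (2015).

\bibitem{HackMakedonski} T.-P.~Hack and M.~Makedonski, ``A no-go theorem for the consistent quantization of spin-$3/2$ fields on general curved spacetimes,'' Phys.\ Lett.\ B \textbf{718}, 1465 (2013).

\bibitem{LMPR} R.~Longo, V.~Morinelli, F.~Preta and K.-H.~Rehren, ``Split property for free massless finite helicity fields,'' Annales Henri Poincar\'e \textbf{20}, 2555 (2019).

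\bibitem{PenroseRindler} R.~Penrose and W.~Rindler, {\em Spinors and space-time}, Volumes 1 and 2, Cambridge University Press (1984, 1986).

\bibitem{Porrati} M.~Porrati, ``Universal limits on massless high-spin particles,'' Phys.\ Rev.\ D \textbf{78}, 065016 (2008).

\bibitem{Roberts} J.~E.~Roberts, ``A survey of local cohomology,'' in: {\em Mathematical problems in theoretical physics}, Lecture Notes in Physics \textbf{80}, Springer (1978).

\bibitem{WW} S.~Weinberg and E.~Witten, ``Limits on massless particles,'' Phys.\ Lett.\ B \textbf{96}, 59 (1980).

\end{thebibliography}

\end{document}
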